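# The hemisphere threshold for two-dimensional liquid crystal flows and harmonic map heat flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simplified Ericksen–Leslie system on $\mathbb R^2$ is known to be globally regular when the initial director lies in a closed hemisphere. We prove global regularity for all data of energy $E$ whose director crosses the equator by at most $(2+E)^{-C(1+E)}$. We also prove that this margin cannot be independent of the energy: every spherical cap larger than a hemisphere contains the image of a smooth initial director that blows up in finite time. Both results hold for the harmonic map heat flow as well. The proofs rest on a rigidity inequality with an absolute constant and on a stability theorem for blow-up under dihedral symmetry.

## 1. Introduction

We study the system

$$
\begin{cases}
u_t+u\cdot\nabla u+\nabla p=\Delta u-\operatorname{div}(\nabla d\odot\nabla d),\qquad \operatorname{div}u=0,\\
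d_t+u\cdot\nabla d=\tau(d):=\Delta d+|\nabla d|^2d
\end{cases}\tag{1}
$$

on $\mathbb R^2$, where $d$ takes values in $\mathbb S^2\subset\mathbb R^3=\mathbb C\times\mathbb R$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. Deleting the first line and setting $u=0$ gives the harmonic map heat flow. **All results below hold for that flow too**, by the same proofs with the velocity terms deleted.

*Energy data* are pairs $(u_0,d_0)$ with $u_0\in L^2$ divergence free, $|d_0|=1$, and $d_0-n\in H^1$ for some $n\in\mathbb S^2$. They are *regular* if $u_0,\ d_0-n\in H^k$ for all $k$. We write $x=re^{i\theta}$ and

$$
E=\|u_0\|_2^2+\|\nabla d_0\|_2^2,\qquad \operatorname{dep}(d)=\|\max(-d_3,0)\|_\infty .
$$

Thus $\operatorname{dep}(d)$ is the depth to which $d$ goes below the equator.

### Previous results

Lei, Li and Zhang [LLZ] proved global regularity and space-time bounds for energy data with $n=e_3$ and $\inf d_{03}>0$. Their tool is the rigidity inequality

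$$
\|\nabla d\|_4^4\le(1-\delta_0)\|\Delta d\|_2^2, \tag{2}
$$

where $\delta_0>0$ comes from compactness and depends on $\inf d_3$ and $\|\nabla d\|_2$. For the heat flow, the idea goes back to Ding and Lin [DL].

The weakest condition on the image that I know for arbitrary large data is the closed hemisphere condition $d_{03}\ge0$ of Lin, Lin and Wang [LLW]; see also the survey [LW2]. They also prove regularity when $E\le8\pi$. Later work extends angle conditions to variable density and compressible models, for example [LLTZ, LMX]. The recent large-data theorem [LeW] has no angle condition, but concerns $\mathbb S^1$-valued directors.

For corotational maps $d=(\sin\psi\,e^{i\theta},\cos\psi)$ with $\psi=\psi(r,t)$ and $\psi(0,t)=0$, the heat flow is global if $|\psi|\le\pi$ [CD], and it can blow up if $\psi$ exceeds $\pi$ [CDY]. These singular solutions cover the whole sphere. Blow-up without symmetry was constructed in [DPW]. Lai, Lin, Wang, Wei and Zhou [LLWWZ] constructed blow-up with nonzero velocity on bounded domains, with a sufficiently small coefficient in front of the elastic stress. None of these results decides whether the hemisphere can be replaced by a larger cap.

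### New results

**Theorem A (regularity below the equator).** *There are absolute constants $C_0,C$ with the following property. If energy data satisfy*

$$
\operatorname{dep}(d_0)\le(2+E)^{-C_0(1+E)},
$$

*then (1) has a global solution, smooth for $t>0$ and unique in the class (F2) below. It satisfies*

$$
\operatorname{dep}(d(t))\le2(2+E)^{C_0E}\operatorname{dep}(d_0)\qquad(t\ge0), \tag{3}
$$

$$
\int_0^\infty\big(\|\Delta d\|_2^2+\|\nabla d\|_4^4\big)\,dt\le CE(1+E),\qquad
\int_0^\infty\|\nabla d\|_2^2\,dt\le e^{CE}\|d_0-n\|_2^2 . \tag{4}
$$

The amplification factor in (3) is optimal up to the logarithm in its exponent (Remark 3.1).

**Theorem B (no larger cap works).** *For every $\varepsilon>0$ there is $d_0$ with $d_0-e_3\in C_c^\infty$ and $d_{03}\ge-\varepsilon$ such that the solution with data $(0,d_0)$ blows up in finite time. For (1), one may also take a nonzero $u_0\in C_c^\infty$.*

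Hence the condition $d_{03}\ge c$ guarantees global regularity for all energies if and only if $c\ge0$. More precisely, let $\varepsilon_*(E)$ be the infimum of $\operatorname{dep}(d_0)$ over regular data of energy at most $E$ that blow up. Then

$$
\varepsilon_*(E)\ge(2+E)^{-C_0(1+E)},\qquad \lim_{E\to\infty}\varepsilon_*(E)=0 .
$$

We do not determine the exact rate of this convergence.

Theorem A rests on a quantitative form of (2). Let $H(d)$ be the $L^2$ norm of the tangential part of the Hessian:

$$
H(d)^2=\sum_{i,j}\|\partial_{ij}d+(\partial_id\cdot\partial_jd)\,d\|_2^2 .
$$

**Theorem C (rigidity).** *Every $d:\mathbb R^2\to\mathbb S^2$ with $\nabla d\in H^1$ satisfies*

$$
H(d)\le52\big(\|\tau(d)\|_2+\operatorname{dep}(d)\|\nabla d\|_4^2\big).
$$

*If $104\operatorname{dep}(d)\|\nabla d\|_2\le1$, then*

$$
H(d)\le104\|\tau(d)\|_2,\qquad \|\nabla d\|_4^2\le104\|\nabla d\|_2\|\tau(d)\|_2 .
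$$

Since $\|\Delta d\|_2^2=\|\tau\|_2^2+\|\nabla d\|_4^4$, this gives (2) on the closed hemisphere and beyond, with

$$
\delta_0=(1+104^2\|\nabla d\|_2^2)^{-1}.
$$

The maps $(e^{ik\varphi},0)$, with $\varphi\in C_c^\infty$ and $k\to\infty$, show that this order of $\delta_0$ is optimal.

Theorem B rests on a stability theorem for blow-up. Let $O\in O(2)$ act by

$$
u\mapsto Ou(O^{-1}x),\qquad d\mapsto\operatorname{diag}(O,1)\,d(O^{-1}x).
$$

This action preserves (1). Let $G_m$ be the dihedral group generated by the rotation through $2\pi/m$ and the reflection $\theta\mapsto-\theta$. Fix $T_0=10^{-3}$ and $\lambda_0=T_0^2/256$. Call an odd function $\psi^*\in C_c^\infty(\mathbb R)$ *admissible* if

$$
0\le\psi^*\le5\ \text{ on }[0,\infty),\qquad
\psi^*\ge4\ \text{ on }[\tfrac12,\tfrac32],\qquad
\psi^*(r)\ge2\arctan\frac r{\lambda_0}+r\ \text{ on }[0,1].
$$

Set $d^*=(\sin\psi^*(r)\,e^{i\theta},\cos\psi^*(r))$.

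**Theorem D (stable blow-up).** *For each admissible $\psi^*$ there are $m_0$ and $\delta>0$ such that the following holds for every $m\ge m_0$. If regular $G_m$-invariant data satisfy*

$$
\|u_0\|_\infty+\|d_0-d^*\|_{C^1}\le\delta,
$$

*then the solution blows up at a time $T_*\le T_0$. The velocity stays bounded up to $T_*$.*

In particular, (1) itself has finite-energy singular solutions on $\mathbb R^2$ with nonzero velocity, as asked in [LLZ]. No small coupling constant is needed.

### Standard facts

We use the following local theory [LLW, Ho, LW1, XZ], as does [LLZ].

**(F1)** Regular data have a unique maximal solution with $u,\ d-n\in C([0,T_*);H^k)$ for all $k$, and

$$
\|u(t)\|_2^2+\|\nabla d(t)\|_2^2+2\int_0^t\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\,ds=E .
$$

If $T_*<\infty$, then $\int_0^{T_*}\|\nabla d\|_4^4\,dt=\infty$, so $\nabla d$ is unbounded. This is what we call blow-up.

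**(F2)** A weak solution with $u,\nabla d\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals is smooth for $t>0$. It is determined in this class by its data.

Let $\mathbb P$ be the Leray projection. The kernels $\mathcal K_\sigma$ of $\nabla e^{\sigma\Delta}$ and of $e^{\sigma\Delta}\mathbb P\operatorname{div}$ satisfy

$$
|\nabla^j\mathcal K_\sigma(x)|\le C(\sqrt\sigma+|x|)^{-3-j},\qquad j=0,1. \tag{5}
$$

In particular, both operators have norm at most $C\sigma^{-1/2}$ on $L^\infty$.

## 2. Proof of Theorem C

The first inequality in the next lemma is a version of a known estimate for square roots [LV]. The size of the constant in the second is what makes the proof work.

**Lemma 2.1.** *Let $\inf f>0$, $\nabla f\in H^1(\mathbb R^2)$, and $X=|\nabla f|^2/f$. Then*

$$
\|X\|_2\le3\|\Delta f\|_2,\qquad -\int X\Delta f\le\tfrac18\|\Delta f\|_2^2 .
$$

*Proof.* Let $A=\nabla^2f-\frac12(\Delta f)I$, with eigenvalues $\pm\mu$. We have $|\nabla^2f|^2=\frac12(\Delta f)^2+2\mu^2$ and $\|\nabla^2f\|_2=\|\Delta f\|_2$. Hence $\|2\mu\|_2=\|\Delta f\|_2$.

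The field $X\nabla f$ lies in $W^{1,1}$, and

$$
\operatorname{div}(X\nabla f)=2X\Delta f-X^2+2A(\nabla f,\nabla f)/f .
$$

Integration gives

$$
\|X\|_2^2\le2\int X\Delta f+\|X\|_2\|\Delta f\|_2 .
$$

The first claim follows from Cauchy–Schwarz. The second follows from $\|X\|_2\|\Delta f\|_2-\|X\|_2^2\le\frac14\|\Delta f\|_2^2$. ∎

Put $g=|\nabla d|$ and $H=H(d)$. Since each $\partial_id$ is tangent to the sphere, $\|\nabla g\|_2\le H$. Fix $\eta>\operatorname{dep}(d)$ and set

$$
P=\|\Delta d_3\|_2,\qquad Q=\|g\nabla d_3\|_2,\qquad b=\|\tau\|_2+\eta\|g\|_4^2 .
$$

We derive three inequalities between these quantities.

First apply Lemma 2.1 to $f=d_3+\eta$. Since $g^2f=\tau_3+\eta g^2-\Delta f$,

$$
Q^2=\int g^2fX\le3bP+\tfrac18P^2 . \tag{6}
$$

Next multiply $\Delta d_3=\tau_3-g^2d_3$ by $\Delta d_3$ and integrate by parts:

$$
P^2=\int\tau_3\Delta d_3+Q^2+2\int d_3\,g\,\nabla g\cdot\nabla d_3\le bP+3Q^2+\tfrac12H^2 . \tag{7}
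$$

Finally write $\partial_1d\times\partial_2d=Jd$. Splitting both sides of $\|\nabla^2d\|_2^2=\|\Delta d\|_2^2$ into tangential and normal parts gives

$$
H^2=\|\tau\|_2^2+\int\big(g^4-|\nabla d\odot\nabla d|^2\big)=\|\tau\|_2^2+2\|J\|_2^2 .
$$

We have $Jd_1=\det(\nabla d_2,\nabla d_3)$, $Jd_2=\det(\nabla d_3,\nabla d_1)$ and $|J|\le g^2/2$. Therefore $J^2\le g^2|\nabla d_3|^2+\frac14g^4d_3^2$. As $\|g^2d_3\|_2\le P+b$, we get

$$
H^2\le b^2+2Q^2+\tfrac12(P+b)^2 . \tag{8}
$$

Inserting (8) and then (6) into (7) yields

$$
P^2\le\tfrac34P^2+\tfrac{27}2bP+\tfrac34b^2 .
$$

Hence $P\le55b$, and then (6) and (8) give $H\le52b$. Letting $\eta\downarrow\operatorname{dep}(d)$ proves the first assertion. The others follow by absorption, using Ladyzhenskaya's inequality $\|g\|_4^2\le\|g\|_2\|\nabla g\|_2\le\|g\|_2H$. ∎

## 3. Proof of Theorem A

Below the equator, the maximum principle no longer keeps the depth from growing. We bound its growth by the energy alone. In this section all constants are absolute.

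First consider a regular solution. Put

$$
y(t)=\operatorname{dep}(d(t)),\qquad g=|\nabla d|,\qquad a(t)=\|\nabla g(t)\|_2^2,\qquad \eta=\frac1{104\sqrt{1+E}} .
$$

Suppose that $y\le\eta$ on an interval $[0,T]\subset[0,T_*)$.

**Step 1: space-time bounds.** Theorem C, the energy identity and Ladyzhenskaya's inequality give

$$
\int_0^Ta\,dt\le CE,\qquad
\int_0^T\big(\|g\|_4^4+\|u\|_4^4+\|\Delta d\|_2^2+\|d_t\|_2^2\big)\,dt\le CE(1+E). \tag{9}
$$

Let $M(\xi)=\sup_{t\le T}|\widehat{\nabla d}(\xi,t)|$, with the unitary Fourier transform. (Taking the time supremum frequency by frequency is the device of Chemin and Lerner [CL].) Since $\partial_t|\widehat{\nabla d}|^2\le2|\widehat{\Delta d}|\,|\widehat{d_t}|$, we have

$$
\|M\|_2^2\le CE(1+E). \tag{10}
$$

**Step 2: an integral inequality.** Let $S(t,s)$ be the solution operator of $\partial_t+u\cdot\nabla-\Delta$. It preserves positivity and constants. It also satisfies

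$$
\|S(t,s)\|_{L^1\to L^\infty}\le\frac C{t-s}
$$

with $C$ independent of $u$. Indeed, a divergence-free drift drops out of the $L^1$ and $L^2$ estimates for $S$ and its adjoint, so Nash's argument [N] applies unchanged.

Duhamel's formula for $(\partial_t+u\cdot\nabla-\Delta)d_3=g^2d_3$ now gives

$$
y(t)\le y(0)+\int_0^t\|S(t,s)g(s)^2\|_\infty\,y(s)\,ds . \tag{11}
$$

**Step 3: a logarithmic splitting.** We split $g$ in the spirit of Brezis and Gallouet [BG]. Let $L\ge2$, $\sigma=t-s$ and $R=L\sqrt\sigma$. Write $g(s)=g_1+g_2+g_3$, where

$$
g_1=g-e^{\sigma\Delta}g,\qquad g_2=e^{\sigma\Delta}g-e^{R^2\Delta}g,\qquad g_3=e^{R^2\Delta}g .
$$

Plancherel's theorem gives $\|g_1\|_2^2\le\sigma a(s)$. Cauchy–Schwarz gives

$$
\|g_2\|_\infty^2\le Ca(s)\int\big(e^{-\sigma|\xi|^2}-e^{-L^2\sigma|\xi|^2}\big)^2\frac{d\xi}{|\xi|^2}\le Ca(s)\log L .
$$

Using the $L^1\to L^\infty$ bound on $g_1^2$, we obtain

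$$
\|S(t,s)g^2\|_\infty\le Ca(s)\log L+3\|g_3\|_\infty^2 . \tag{12}
$$

To estimate $g_3$, split $\nabla d=F_{\rm lo}+F_{\rm hi}$ sharply at frequency $|\xi|=1/R$. Since $0\le g\le|F_{\rm lo}|+|F_{\rm hi}|$,

$$
\|g_3\|_\infty\le\|F_{\rm lo}\|_\infty+CR^{-1}\|F_{\rm hi}\|_2 .
$$

By Cauchy–Schwarz, $\|F_{\rm lo}\|_\infty^2\le CR^{-1}\int_{|\xi|\le1/R}|\xi|\,|\widehat{\nabla d}|^2d\xi$. Consequently

$$
\begin{aligned}
\|g_3\|_\infty^2&\le\frac C{R^2}\int\min(1,R|\xi|)\,|\widehat{\nabla d}(\xi,s)|^2\,d\xi\\
&\le\frac C{L^2}\|\Delta d(s)\|_2^2+\frac C{L\sqrt\sigma}\int_{\sigma|\xi|^2\le1}|\xi|\,M(\xi)^2\,d\xi .
\end{aligned}
$$

Since $\int_0^{|\xi|^{-2}}|\xi|\sigma^{-1/2}d\sigma=2$, the bounds (9) and (10) imply

$$
3\int_0^t\|g_3\|_\infty^2\,ds\le\frac{CE(1+E)}L .
$$

Choose $L=C'(2+E)^2$, with $C'$ so large that the right side is at most $\frac12$.

**Step 4: closing the estimate.** Let $Y(t)=\sup_{[0,t]}y$. By (11) and (12),

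$$
Y(t)\le2y(0)+C\log(2+E)\int_0^taY\,ds .
$$

Gronwall's inequality and (9) give $Y(T)\le2(2+E)^{C_1E}y(0)$ for an absolute $C_1$.

Take $C_0=\max(C_1,10)$, and assume only that $y(0)\le2(2+E)^{-C_0(1+E)}$. Then

$$
Y(T)\le4(2+E)^{-10}<\eta .
$$

By continuity, $y<\eta$ on all of $[0,T_*)$. So (3) and (9) hold there, and $T_*=\infty$ by (F1).

For the last bound in (4) we argue as in [LLZ]. We have

$$
\tfrac12\tfrac{d}{dt}\|d-n\|_2^2+\|g\|_2^2\le\|g\|_4^2\|d-n\|_2\le\tfrac12\|g\|_2^2+\tfrac12a\|d-n\|_2^2 ,
$$

and Gronwall's inequality applies.

**Step 5: energy data.** Let $\rho_j$ be standard nonnegative mollifiers. By Poincaré's inequality and $\nabla d_0\in L^2(\mathbb R^2)$, we have $|\rho_j*d_0|\to1$ uniformly. Hence

$$
u_0^j=\rho_j*u_0,\qquad d_0^j=\frac{\rho_j*d_0}{|\rho_j*d_0|}
$$

are regular data for large $j$. They satisfy $u_0^j\to u_0$ in $L^2$, $d_0^j-d_0\to0$ in $H^1$, and $\limsup\operatorname{dep}(d_0^j)\le\operatorname{dep}(d_0)$.

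Because of the spare factor $2$, Step 4 applies to these data for large $j$. The uniform bounds and the Aubin–Lions lemma give a subsequence along which $u^j$, $d^j$ and $\nabla d^j$ converge strongly in $L^2_{\rm loc}$. The limit is a weak solution satisfying (3) and (4). It is smooth for $t>0$ and unique by (F2). ∎

**Remark 3.1 (the factor in (3) must be exponential in $E$).** Take a radial $\varphi\in C_c^\infty$, $\varphi\not\equiv0$, and the data

$$
u_0=0,\qquad d_0=\big(\sqrt{1-\varepsilon^2}\,e^{ik\varphi},-\varepsilon\big).
$$

Then $E\le Ck^2$. The director stays radial, so the elastic force is a gradient and $u\equiv0$. For $\varepsilon=0$ the solution is $(\exp(ike^{t\Delta}\varphi),0)$.

Choose a disc $B$ and $c,t_0>0$ with $|\nabla e^{t\Delta}\varphi|^2\ge2c$ on $B\times[0,t_0]$. For fixed $k$ and all small $\varepsilon$, continuous dependence in $C^1$ gives $|\nabla d|^2\ge ck^2$ there. Comparing $-d_3>0$ with the first Dirichlet eigenfunction of $B$ gives

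$$
\operatorname{dep}(d(t_0))\ge e^{(ck^2-\lambda_1(B))t_0}\operatorname{dep}(d_0).
$$

## 4. Proof of Theorem D

### 4.1. A gain from symmetry

The group $O(2)$ also acts on $\nabla d$ and on $2\times2$ tensor fields. For a scalar, or a field $F$ of any of these types, let $\bar F$ be its average under $SO(2)$, and put $F^\circ=F-\bar F$. Averaging commutes with $\nabla$, $\operatorname{div}$, $e^{t\Delta}$ and $\mathbb P$.

If $F$ is $G_m$-invariant, then $\bar F$ is $O(2)$-invariant. An $O(2)$-invariant planar vector field has the form $f(r)e_r$. If it is smooth and divergence free, it vanishes.

**Lemma 4.1.** *Let $m\ge13$.*

*(i) If $V$ is continuous and $G_m$-invariant with $\bar V=0$, then*

$$
|V(x)|\le2\sup_{|\alpha|\le\pi/m}|V(e^{i\alpha}x)-V(x)| .
$$

*(ii) Let $F(x,s)$ be bounded and $G_m$-invariant, with $\bar F=0$ and $|F|\le B/|x|$. Then, for either kernel in (5),*

$$
\Big\|\int_0^t\mathcal K_{t-s}*F(s)\,ds\Big\|_\infty\le CBm^{-1/2}.
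$$

*Proof.* (i) Let $\mathcal R_\alpha$ be the action of the rotation by $\alpha$ on the values of $V$. It is orthogonal, and $\|\mathcal R_\alpha-I\|\le2|\alpha|$. The function $\alpha\mapsto\mathcal R_\alpha^{-1}V(e^{i\alpha}x)$ is $2\pi/m$-periodic with mean zero. Averaging over $|\alpha|\le\pi/m$ gives

$$
|V(x)|\le\frac{2\pi}m|V(x)|+\sup_{|\alpha|\le\pi/m}|V(e^{i\alpha}x)-V(x)| ,
$$

and $2\pi/m<\frac12$.

(ii) By (5), $\int_0^\infty|\nabla^j\mathcal K_\sigma(x)|\,d\sigma\le C|x|^{-1-j}$ for $j=0,1$. Hence

$$
\int_0^\infty|\mathcal K_\sigma(x)-\mathcal K_\sigma(x')|\,d\sigma\le C|x-x'|^{1/2}\big(|x|^{-3/2}+|x'|^{-3/2}\big).
$$

Also $\int_{\mathbb R^2}|x-y|^{-3/2}|y|^{-1}dy=C|x|^{-1/2}$. So the field $V=\int_0^t\mathcal K_{t-s}*F(s)\,ds$ satisfies

$$
|V(e^{i\alpha}x)-V(x)|\le CB|\alpha|^{1/2}.
$$

It is continuous and $G_m$-invariant with $\bar V=0$, so (i) applies. ∎

### 4.2. The solution stays almost corotational

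By uniqueness, the solution is $G_m$-invariant. Thus $\bar u=0$. For small $\delta$, symmetry and continuity also give $n=e_3$ and $d(0,t)=e_3$. Put

$$
z(t)=\|u\|_\infty+\|d^\circ\|_\infty+\|\nabla d^\circ\|_\infty,\qquad \omega=1+\frac1r .
$$

Then $z(0)\le2\delta$. Lemma 4.1(i) gives $|d^\circ|\le r\|\nabla d^\circ\|_\infty$, and so

$$
\omega|d^\circ|\le z . \tag{13}
$$

Suppose that on an interval $[0,t_1]$, with $t_1\le T_0$ and $t_1<T_*$, we have

$$
|\nabla\bar d|\le K\omega,\qquad z\le z_1 . \tag{14}
$$

The constants $K\ge1$ and $z_1\le\frac12$ are chosen below. We shall improve both bounds.

**The non-corotational part.** Let $N=|\nabla d|^2d-u\cdot\nabla d$ and $\Sigma=u\otimes u+\nabla d\odot\nabla d$. By (13) and (14), these differ by at most $CK^2\omega z$ from the rotation-invariant fields $|\nabla\bar d|^2\bar d$ and $\nabla\bar d\odot\nabla\bar d$. Hence

$$
|N^\circ|+|\Sigma^\circ|\le CK^2\omega z .
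$$

Since $\mathbb P\operatorname{div}\bar\Sigma=0$, we have

$$
(\partial_t-\Delta)d^\circ=N^\circ,\qquad(\partial_t-\Delta)u=-\mathbb P\operatorname{div}\Sigma^\circ .
$$

In the Duhamel formulas for $u$ and $\nabla d^\circ$, apply Lemma 4.1(ii) to the part of the source in $\{r<1\}$, and the $L^\infty$ operator bound to the rest. For $d^\circ$ itself, use $\|e^{\sigma\Delta}\omega\|_\infty\le C\sigma^{-1/2}$ for $\sigma\le1$. This gives

$$
z(t)\le z(0)+CK^2m^{-1/2}\sup_{[0,t]}z+CK^2\int_0^t\frac{z(s)}{\sqrt{t-s}}\,ds .
$$

For $m\ge m_0(K)$, take suprema in time and absorb the second term. The singular Gronwall inequality then gives

$$
z\le C(K)\,\delta\quad\text{on }[0,t_1], \tag{15}
$$

with $C(K)$ independent of $m$.

**The corotational part.** The field $\bar d$ is $O(2)$-invariant and $|\bar d|\ge\frac12$. Therefore

$$
\bar d=\varrho(r,t)\big(\sin\psi(r,t)\,e^{i\theta},\cos\psi(r,t)\big),\qquad \varrho\ge\tfrac12,\qquad\psi(0,t)=0 .
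$$

Moreover $\|\psi(\cdot,0)-\psi^*\|_{C^1}\le C(\psi^*)\delta$, and $\psi\to0$ as $r\to\infty$, uniformly on $[0,t_1]$.

From $\varrho^2=1-\overline{|d^\circ|^2}$ and (13) we get $|\varrho_r|\le2z^2/\omega$. By (14), $|\psi_r|\le2K\omega$. Since $d^\circ$ and $u$ have zero average,

$$
(\partial_t-\Delta)\bar d=\overline{|\nabla d|^2}\;\bar d+\overline{(|\nabla d|^2-|\nabla\bar d|^2)\,d^\circ}-\overline{u\cdot\nabla d^\circ}.
$$

The last two terms are bounded by $CKz^2$, and so is $\varrho_r\psi_r$. Taking the scalar product with $(\cos\psi\,e^{i\theta},-\sin\psi)$ gives

$$
\psi_t=\psi_{rr}+\frac{\psi_r}r-\frac{\sin2\psi}{2r^2}+F,\qquad|F|\le CKz^2 . \tag{16}
$$

Choose $z_1=z_1(K)$ so that $|F|\le\frac14$.

For small $\delta$ we have $|\psi(\cdot,0)|<2\pi$. By (16), $\psi$ cannot have a first contact with $2\pi+t$ or with $-2\pi-t$. Thus $|\psi|<7$.

Now regard $\psi$ as a radial function on $\mathbb R^2\setminus\{0\}$. It satisfies $|\psi_t-\Delta\psi|\le\omega^2$. Apply the interior gradient estimate for the heat equation, up to the initial time, on the disc of radius $\ell=\frac12\min(|x|,1)$ about $x$. It gives

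$$
|\psi_r|\le C\big(\ell^{-1}+\ell\omega^2+\|\psi_r(\cdot,0)\|_\infty\big).
$$

Hence

$$
|\nabla\bar d|\le|\varrho_r|+|\psi_r|+\frac1r\le K_0\omega, \tag{17}
$$

where $K_0\ge1$ depends only on $\psi^*$. We take $K_0$ large enough that (17) also holds for the initial data.

Choose $K=2K_0$, then $z_1$ and $m_0$, and finally $\delta$ so small that (15) gives $z\le z_1/2$. Then (15) and (17) strictly improve (14). By continuity, (14), (16), $|F|\le\frac14$ and $|\psi|<7$ hold throughout $[0,T_0]\cap[0,T_*)$. In particular, $u$ is bounded there.

### 4.3. Blow-up

Suppose that $T_*>T_0$. For $r\in[\frac12,\frac32]$, equation (16) gives $\psi_t-\Delta\psi\ge-3$. On this interval the function

$$
b(r,t)=3.9-48(r-1)^2-200t
$$

satisfies $b_t-\Delta b\le-72$. It lies below $\psi$ at $t=0$ if $\delta$ is small, and it is less than $-8$ at both endpoints. The maximum principle gives

$$
\psi(1,t)\ge3.7>\pi+\tfrac12\qquad(0\le t\le T_0).
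$$

We now use a strict version of the subsolution of Chang, Ding and Ye [CDY]:

$$
\xi(r,t)=2\arctan\frac r{\lambda(t)}+\frac12r^{3/2},\qquad\lambda(t)=\frac{(T_0-t)^2}{256}.
$$

For fixed $\lambda$, the function $q=2\arctan(r/\lambda)$ solves $\Delta q=\sin(2q)/(2r^2)$. Also, $q\mapsto\frac12\sin2q$ is $1$-Lipschitz. Therefore

$$
\Delta\xi-\frac{\sin2\xi}{2r^2}\ge\Big(\frac98-\frac12\Big)r^{-1/2}=\frac58r^{-1/2},
\qquad
\xi_t=\frac{r\sqrt\lambda}{4(\lambda^2+r^2)}\le\frac14r^{-1/2}.
$$

Since $|F|\le\frac14$, the function $\xi$ is a strict subsolution of (16) for $0<r\le1$. We have $\xi\le\psi$ at $r=0$ and at $r=1$. The same holds at $t=0$, because $\psi^*$ is admissible and $|\psi(r,0)-\psi^*(r)|\le r/2$ for small $\delta$.

Fix $T'<T_0$. On $(0,1)\times(0,T']$, the difference $w=\xi-\psi$ satisfies

$$
w_t-\Delta w\le cw,\qquad c=-\frac1{r^2}\int_0^1\cos(2\psi+2sw)\,ds .
$$

The coefficient $c$ is bounded above, since $\xi$ and $\psi$ are uniformly small near $r=0$. The maximum principle gives $\psi\ge\xi$.

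Thus $\psi(\lambda(t),t)\ge\pi/2$ for all $t<T_0$. As $\lambda(t)\to0$, this contradicts the continuity of $\psi$ at $(0,T_0)$, where $\psi=0$. ∎

## 5. Proof of Theorem B

We may assume $\varepsilon\le\frac1{10}$. Define $\alpha\in(\pi/2,\pi)$ by $\cos\alpha=-\varepsilon$. Then $4.6<2\pi-\alpha<5$.

The initial director will oscillate rapidly along the circle $\{d_3=-\varepsilon\}$. The flow contracts each oscillation to a point of the southern hemisphere. As the amplitude increases, this point passes through the south pole and continues beyond it. After a very short time, the solution is therefore close to a corotational map to which Theorem D applies.

### 5.1. Contracting one oscillation

For a smooth odd $2\pi$-periodic function $h$ and a parameter $a\in[0,1]$, consider the flow of loops

$$
W_s=W_{yy}+|W_y|^2W,\qquad W(a;y,0)=\big(\sin\alpha\;e^{iah(y)},\cos\alpha\big),\qquad y\in\mathbb R/2\pi\mathbb Z . \tag{18}
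$$

The energy is nonincreasing, and it is subcritical in one dimension. So $W$ is global and smooth in $(a,y,s)$.

**Lemma 5.1.** *One can choose $h$ so that the following holds. There is a smooth function $\Psi:[0,1]\to[\alpha,2\pi-\alpha]$ with $\Psi(0)=\alpha$ and $\Psi(1)\ge\frac92$, such that*

$$
W(a;y,s)-(\sin\Psi(a),\cos\Psi(a))
$$

*and each of its derivatives decay exponentially as $s\to\infty$, uniformly in $a$ and $y$.*

*Proof.* **Convergence.** Let $h$ be arbitrary for now. The maximum principle gives $w:=-W_3\ge\varepsilon$. Hence

$$
\frac d{ds}\int w\,dy=\int|W_y|^2w\,dy\ge\varepsilon\|W_y\|_2^2 .
$$

Since $w\le1$ and the energy is nonincreasing, $\|W_y(s)\|_2^2\le2\pi/(\varepsilon s)$.

The central projection $\zeta=(W_1+iW_2)/w$ satisfies $|\zeta|\le1/\varepsilon$ and

$$
\zeta_s=\zeta_{yy}+\kappa\,\zeta_y,\qquad \kappa=\frac{2w_y}w=-\frac{2\,\zeta\cdot\zeta_y}{1+|\zeta|^2},\qquad|\kappa|\le|\zeta_y| . \tag{19}
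$$

Using $\|\zeta_y\|_\infty\le C\|\zeta_{yy}\|_2$, we find

$$
\tfrac12\tfrac d{ds}\|\zeta_y\|_2^2\le-\big(1-C\|\zeta_y\|_2\big)\|\zeta_{yy}\|_2^2 .
$$

We already know that $\|\zeta_y\|_2\to0$ uniformly in $a$. By Poincaré's inequality, the decay is therefore exponential. Parabolic regularity and interpolation give exponential decay of all $\partial_y^j\zeta$ with $j\ge1$.

For the derivatives $\chi=\partial_a^l\zeta$ we use induction on $l$. We have

$$
\chi_s-\chi_{yy}=B_1\chi_y+B_0\chi+F .
$$

The nonlinearity in (19) is quadratic in $\zeta_y$. So, by the induction hypothesis, $B_0,B_1,F$ and all their $y$-derivatives decay exponentially. Energy estimates then bound $\chi$ in every $H^j$. The right side consequently decays exponentially in every $H^j$. By the spectral gap on the circle, so do $\chi_y$ and $\chi_s$.

This proves exponential convergence, with all derivatives, to a constant loop $\zeta_\infty(a)$ that is smooth in $a$. Since $h$ is odd, $\zeta(-y,s)$ is the complex conjugate of $\zeta(y,s)$, so $\zeta_\infty$ is real. The limit of $W$ therefore has the stated form, with $\Psi\in[\alpha,2\pi-\alpha]$. For $a=0$ the loop is constant, so $\Psi(0)=\alpha$.

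**Choice of $h$.** Let $a=1$. We use a convex function on the cap, in the spirit of Jäger and Kaul [JK]. Put $\zeta_*=-\varepsilon^{-1}\sin\alpha$ and $\rho=|\zeta-\zeta_*|^2$. By (19),

$$
\rho_s-\rho_{yy}=\kappa\rho_y-2|\zeta_y|^2\le\rho_y^2 .
$$

So $e^\rho$ is a subsolution of the heat equation, and its mean is nonincreasing.

Choose $h$ equal to $\pm\pi$ outside a set of measure $2\pi\nu$. Where $h=\pm\pi$, we have $\rho(y,0)=0$. Hence

$$
\exp\big(|\zeta_\infty(1)-\zeta_*|^2\big)\le1+\nu e^{4/\varepsilon^2}.
$$

The point $\zeta_*$ corresponds to the angle $2\pi-\alpha>4.6$. Thus $\Psi(1)\ge\frac92$ once $\nu$ is small enough. ∎

### 5.2. The initial data

Let $r_1=\lambda_0/4$ and $I=(r_1/2,3)$. Choose $a\in C_c^\infty(I)$ with $0\le a\le1$ and $a=1$ on $[r_1,2]$. Choose an odd $\beta\in C_c^\infty(\mathbb R)$ with

$$
0\le\beta\le\alpha\ \text{ on }[0,\infty),\qquad\beta=\alpha\ \text{ on }I,\qquad\beta(r)\ge3r/\lambda_0\ \text{ on }[0,r_1].
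$$

Define

$$
d_0^m=\Big(\sin\beta(r)\;e^{i(\theta+a(r)h(m\theta))},\ \cos\beta(r)\Big).
$$

This map is smooth, $G_m$-invariant and equal to $e_3$ outside a compact set. Its third component is at least $-\varepsilon$.

Let $u_0^m\in C_c^\infty$ be any $G_m$-invariant divergence-free field with $\|u_0^m\|_\infty\le1/m$. We may take $0$, or a small multiple of $\nabla^\perp(a(r)\sin m\theta)$. Let $(u,d)$ be the solution with these data.

Define an odd function $\psi^*$ by

$$
\psi^*(r)=\beta(r)+\Psi(a(r))-\alpha\qquad(r\ge0).
$$

It is admissible. Indeed, $0\le\psi^*\le2\pi-\alpha<5$. On $[0,r_1]$ we have $\psi^*\ge3r/\lambda_0\ge2\arctan(r/\lambda_0)+r$. On $[r_1,2]$ we have $\psi^*\ge\frac92>\pi+1$. Let $d^*$ be the associated corotational map, which does not depend on $m$.

**Proposition 5.2.** *For large $m$, the solution exists beyond $t_m=m^{-3/2}$, and*

$$
\|u(t_m)\|_\infty+\|d(t_m)-d^*\|_{C^1}\le Cm^{-1/4}.
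$$

The number $\delta$ in Theorem D does not depend on $m$. So for large $m$ we can apply Theorem D at time $t_m$, and Theorem B follows.

### 5.3. Proof of Proposition 5.2

Constants may now depend on $\varepsilon,h,a,\beta$, but not on $m$.

**An approximate solution.** Let $R_\theta$ be the rotation by $\theta$ about $e_3$. Set

$$
D(x,t)=R_\theta\,W\big(a(r);\,m\theta,\,m^2t/r^2\big)\quad(r\in I),\qquad D=d^*\quad(r\notin I).
$$

The two formulas agree near the endpoints of $I$, so $D$ is smooth. Also $D(\cdot,0)=d_0^m$. By Lemma 5.1, for some $c>0$,

$$
\|D(t)-d^*\|_{C^1}\le Cme^{-cm^2t}. \tag{20}
$$

Put $\gamma(t)=1+me^{-cm^2t}$, decreasing $c$ if necessary. An $r$-derivative acts on $W$ as $a'\partial_a-2r^{-1}s\partial_s$. So $D_r$ and $D_{rr}$ are bounded uniformly in $m$ and $t$. For $r\in I$,

$$
D_\theta=mR_\theta W_y+O(1),\qquad D_{\theta\theta}=m^2R_\theta W_{yy}+O(\gamma),\qquad D_t=m^2r^{-2}R_\theta W_s .
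$$

By (18), the terms of order $m^2$ cancel in the director equation. Thus

$$
|\nabla D|+\big|D_t-\Delta D-|\nabla D|^2D\big|\le C\gamma . \tag{21}
$$

**The elastic force.** The stress has size $m^2$, but its effect on the fluid is much smaller. We claim that

$$
\big\|e^{\sigma\Delta}\mathbb P\operatorname{div}(\nabla D\odot\nabla D)(t)\big\|_\infty\le C\sigma^{-1/2}\gamma(t). \tag{22}
$$

We have $\nabla D\odot\nabla D=\mu\,e_\theta\otimes e_\theta+O(\gamma)$, where $\mu=m^2r^{-2}|W_y|^2$ is supported in $\{r\in I\}$. The $O(\gamma)$ term is handled by (5). For the main term,

$$
\operatorname{div}(\mu\,e_\theta\otimes e_\theta)=\nabla\mu-r^{-1}\partial_r(r\mu)\,e_r .
$$

Here $r^{-1}\partial_r(r\mu)=m^2f(r,m\theta,m^2t)$ for a smooth function $f(r,y,s)$ that is independent of $m$, periodic in $y$, and $O(e^{-cs})$.

Write $f=f_0(r,s)+\partial_yf_1$, with $f_1$ periodic and of mean zero in $y$. Put $V=mf_1(r,m\theta,m^2t)\,e_r$. Then

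$$
m^2f\,e_r=m^2f_0\,e_r+\partial_\theta V-mf_1\,e_\theta .
$$

The first term is a gradient, so $\mathbb P$ annihilates it. The second equals $\sum_j\partial_j(x_j^\perp V)$, the divergence of a tensor of size $O(\gamma)$. The third has $L^2$ norm $O(\gamma)$, and $\|e^{\sigma\Delta}\mathbb P\|_{L^2\to L^\infty}\le C\sigma^{-1/2}$. This proves (22).

**The error.** Let $v=d-D$, and put

$$
Y=\|u\|_\infty+\|\nabla v\|_\infty+m\|v\|_\infty,\qquad q=\gamma(1+Y)+Y^2 .
$$

By (21) and $\gamma\le2m$,

$$
v_t-\Delta v=(|\nabla d|^2-|\nabla D|^2)\,d+|\nabla D|^2v-u\cdot\nabla d+O(\gamma)=O(q).
$$

Likewise $u\otimes u+\nabla d\odot\nabla d-\nabla D\odot\nabla D=O(q)$. Since $v(0)=0$, Duhamel's formula and (22) give

$$
\|u(t)\|_\infty+\|\nabla v(t)\|_\infty\le\frac1m+C\int_0^t\frac{q(s)}{\sqrt{t-s}}\,ds,\qquad
\|v(t)\|_\infty\le C\int_0^tq(s)\,ds . \tag{23}
$$

Set $U(\sigma)=1+Y(\sigma/m^2)$ and $k(\sigma)=1+\sigma^{-1/2}$. Then (23) implies

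$$
U(\sigma)\le2+C\int_0^\sigma k(\sigma-s)\Big(e^{-cs}U(s)+\frac{U(s)^2}m\Big)\,ds .
$$

As long as $\sigma\le m^{1/2}$ and $U\le m^{1/4}$, the quadratic term contributes at most a constant. Also

$$
\sup_\sigma\int_0^\sigma k(\sigma-s)^{3/2}e^{-cs}\,ds<\infty .
$$

Hölder's inequality with respect to the measure $e^{-cs}ds$ therefore yields

$$
U(\sigma)^3\le C+C\int_0^\sigma e^{-cs}U(s)^3\,ds .
$$

By Gronwall's inequality, $U\le C$. For large $m$ this improves the bound $U\le m^{1/4}$. By continuity and (F1), the solution exists beyond $t_m$, and $Y\le C$ on $[0,t_m]$.

It follows that $\|v(t_m)\|_\infty\le C/m$ and $q\le C\gamma$. Returning to (23), we get

$$
\|u(t_m)\|_\infty+\|\nabla v(t_m)\|_\infty\le\frac1m+C\sqrt{t_m}+C\int_0^{\sqrt m}\frac{e^{-cs}\,ds}{(\sqrt m-s)^{1/2}}\le Cm^{-1/4}.
$$

Together with (20), this proves the proposition, and with it Theorem B. ∎

## References

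- [BG] H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980).
- [CD] K.-C. Chang, W.-Y. Ding, *A result on the global existence for heat flows of harmonic maps from $D^2$ into $S^2$*, in Nematics, Kluwer, 1991.
- [CDY] K.-C. Chang, W.-Y. Ding, R. Ye, *Finite-time blow-up of the heat flow of harmonic maps from surfaces*, J. Differential Geom. 36 (1992).
- [CL] J.-Y. Chemin, N. Lerner, *Flot de champs de vecteurs non lipschitziens et équations de Navier–Stokes*, J. Differential Equations 121 (1995).
- [DL] W.-Y. Ding, F.-H. Lin, *A generalization of Eells–Sampson's theorem*, J. Partial Differential Equations 5 (1992).
- [DPW] J. Dávila, M. del Pino, J. Wei, *Singularity formation for the two-dimensional harmonic map flow into $S^2$*, Invent. Math. 219 (2020).
- [Ho] M.-C. Hong, *Global existence of solutions of the simplified Ericksen–Leslie system in dimension two*, Calc. Var. PDE 40 (2011).
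- [JK] W. Jäger, H. Kaul, *Uniqueness and stability of harmonic maps and their Jacobi fields*, Manuscripta Math. 28 (1979).
- [LeW] Q. Lei, L. Wang, *Global existence and large-time asymptotic behavior of strong solutions to the two-dimensional nematic liquid crystal flows with large initial data and vacuum*, arXiv:2609.23760.
- [LLTZ] Q. Liu, S. Liu, W. Tan, X. Zhong, *Global well-posedness of the 2D nonhomogeneous incompressible nematic liquid crystal flows with vacuum*, arXiv:1507.06471.
- [LLW] F.-H. Lin, J. Lin, C. Wang, *Liquid crystal flows in two dimensions*, Arch. Ration. Mech. Anal. 197 (2010).
- [LLWWZ] C.-C. Lai, F.-H. Lin, C. Wang, J. Wei, Y. Zhou, *Finite time blow-up for the nematic liquid crystal flow in dimension two*, Comm. Pure Appl. Math. 75 (2022); arXiv:1908.10955.
- [LLZ] Z. Lei, D. Li, X. Zhang, *Remarks of global wellposedness of liquid crystal flows and heat flows of harmonic maps in two dimensions*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1205.1269.
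- [LMX] Q. Liu, Q. Ma, F. Xu, *Global existence of solutions to the 2D compressible nematic liquid crystal flows with large initial data and vacuum*, arXiv:2611.07725.
- [LV] P.-L. Lions, C. Villani, *Régularité optimale de racines carrées*, C. R. Acad. Sci. Paris 321 (1995).
- [LW1] F.-H. Lin, C. Wang, *On the uniqueness of heat flow of harmonic maps and hydrodynamic flow of nematic liquid crystals*, Chinese Ann. Math. Ser. B 31 (2010).
- [LW2] F.-H. Lin, C. Wang, *Recent developments of analysis for hydrodynamic flow of nematic liquid crystals*, Philos. Trans. R. Soc. A 372 (2014); arXiv:1408.4138.
- [N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
- [XZ] X. Xu, Z. Zhang, *Global regularity and uniqueness of weak solution for the 2-D liquid crystal flows*, J. Differential Equations 252 (2012).
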